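\documentclass[amsmath,amssymb,aps,prd,nofootinbib]{revtex4-2}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\temp}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\meff}{m_{\mathrm{eff}}}
\newcommand{\vev}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Thermal equilibrium in free fall and the special nature of de Sitter spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cosmological constant is the only source whose heat flux vanishes for every observer. This criterion of thermal equilibrium, however, restricts neither the Weyl tensor nor the temperature. Here the question is taken up with the criterion that a thermometer obeys, detailed balance, and a converse of the Gibbons-Hawking effect is proved. A scalar field is considered in an arbitrary Hadamard state on an arbitrary smooth globally hyperbolic spacetime. It is shown that if an open family of freely falling observers, however small, finds the field and its gradient in equilibrium at positive temperatures, then the region they cross has constant curvature $H^2>0$, all the temperatures equal $H/2\pi$, and the correlations are those of the Bunch-Davies state. No symmetry, field equation, energy condition or asymptotic behavior is assumed for the metric. For detectors that couple only to the field itself, equilibrium of all freely falling observers is shown to imply the null energy condition, and to imply constant curvature when the source is a cosmological constant. The Schwarzschild-de Sitter, Nariai and Einstein static spacetimes are discussed as examples.
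\end{abstract}

\maketitle

\section{Introduction}

Thermal equilibrium in a gravitational field has been studied since the work of Tolman and Ehrenfest \cite{TE}. A common criterion, which goes back to Eckart \cite{Eckart}, is that the heat flux $q^\mu$ should vanish. Rodrigues and Formiga \cite{RF} recently applied it to the problem of the two Schwarzschild-de Sitter horizons \cite{MRF}. They proved that $q^\mu=0$ for the static observers of any static spacetime. They also stressed that the $\Lambda$-fluid, $T^{\mu\nu}=-\rho_\Lambda g^{\mu\nu}$, is the only source with $q^\mu=0$ for every observer (see also Ref.~\cite{EMM}), and is in this sense the only fluid that is always in equilibrium. But the criterion involves only the Ricci tensor. Every vacuum solution meets it, whatever its gravitational field and whatever the sign of $\Lambda$, and it assigns no temperature.

Quantum field theory offers a sharper test: the transition rates of a detector should obey detailed balance, that is, the Kubo-Martin-Schwinger (KMS) condition \cite{HHW,Unruh,Takagi}. In the Bunch-Davies state of de Sitter spacetime, every freely falling observer passes this test at the temperature $H/2\pi$ \cite{FHN,GH,BD}. The known converses assume much of the geometry. Borchers and Buchholz \cite{BB} showed, for general quantum field theories, that an invariant state on de Sitter spacetime which is thermal for geodesic observers must have this temperature. Related results, also on spacetimes with a given isometry group, are found in Refs.~\cite{NPT,BEM,Strich}. Blommaert, Kudler-Flam and Urbach \cite{BKU} argued from the operator product expansion that an asymptotically de Sitter cosmology has a KMS state on a worldline only if it is exactly de Sitter. They need only one observer, but they rely on the late-time asymptotics. Sorce \cite{Sorce} showed that a modular flow which acts geometrically on a whole region is a conformal symmetry; no such flow is given when each observer is thermal on its own worldline. Detector responses in general spacetimes were studied in Refs.~\cite{LS,HK}. To our knowledge, it has remained open which spacetimes allow freely falling observers of different velocities to be in equilibrium with the same state.

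In this paper we answer that question for a free scalar field in four dimensions. In Sec.~\ref{sec:eq} we define equilibrium, state the main theorem, and explain how the heat flux appears in the correlations that an observer measures. In Sec.~\ref{sec:ds} we prove the theorem: the spacetime must be locally de Sitter, and the temperature and the correlations are then fixed. The key step is that detailed balance for neighboring observers makes the Jacobi fields periodic in imaginary time. In Sec.~\ref{sec:cc} we allow only the simplest detectors and show that, among the spacetimes filled with the $\Lambda$-fluid, only those of constant curvature can be in equilibrium for all freely falling observers. Section~\ref{sec:ex} contains examples and Sec.~\ref{sec:con} the conclusions. We use the signature $(-+++)$ and units with $G=\hbar=c=k_B=1$.

\section{Thermal equilibrium}\label{sec:eq}

Let $(\mathcal{M},g)$ be a smooth, connected, globally hyperbolic spacetime of dimension four. We impose no equation on $g$, so solutions with backreaction are included. Let $\phi$ be a real quantum field obeying
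\begin{align}
(\Box-m^2-\xi R)\phi=0,
\label{kg}
\end{align}
with real constants $m^2$ and $\xi$. Of the state we use only the two-point function $W(x,x')=\vev{\phi(x)\phi(x')}$. It solves Eq.~\eqref{kg} in both arguments, it is of positive type, and we assume that it is Hadamard \cite{KW,Rad}. Thus, in a small convex neighborhood of any point,
\begin{align}
W=\frac{1}{8\pi^2}\left(\frac{U}{\sigma_+}+V\ln\sigma_++w\right).
\label{had}
\end{align}
Here $\sigma_+$ is half the squared geodesic distance with the usual $i0$ prescription, $U^2$ is the van Vleck determinant, and $V$ and $w$ are smooth\footnote{If the metric is not analytic, $V$ is a smooth function that has the Hadamard series as its asymptotic expansion on the light cone.}. On the diagonal, $V$ equals $v_0=\frac12[m^2+(\xi-\frac16)R]$ \cite{DF}.

By an observer we mean a timelike geodesic $\gamma_u$ with initial four-velocity $u$, parametrized by proper time and carrying a parallel (nonrotating) orthonormal triad $e_i$. The observer can probe the field and its spatial gradient,
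\begin{align}
\Phi_0(\tau)=\phi(\gamma_u(\tau)),\qquad \Phi_i(\tau)=e_i^\mu\nabla_\mu\phi(\gamma_u(\tau)).
\end{align}
The correlations $W_{AB}(\tau,\tau')=\vev{\Phi_A(\tau)\Phi_B(\tau')}$, with $A,B=0,\dots,3$, are well-defined distributions \cite{Fewster}. Put $z=\tau-\tau'$. On a short segment $\sigma_+=-(z-i0)^2/2$, and Eq.~\eqref{had} gives
\begin{align}
W_{AB}=\frac{a_{AB}}{(z-i0)^4}+b_{AB}\ln(z-i0),
\label{form}
\end{align}
where $a_{AB}$ and $b_{AB}$ are smooth functions of $\tau$, $\tau'$ and the observer.

We say that the observer is in \textit{thermal equilibrium} at temperature $\temp=1/\beta$ during an interval $I$ if, for $\tau,\tau'\in I$,
\begin{align}
W_{AB}(\tau,\tau')=\int e^{-i\omega(\tau-\tau')}d\mu_{AB}(\omega),\qquad d\mu_{AB}(-\omega)=e^{-\beta\omega}d\mu_{BA}(\omega),
\label{db}
\end{align}
for some positive semidefinite matrix $\mu_{AB}$ of tempered measures. For $I=\mathbb{R}$, this says that detectors coupled to the $\Phi_A$ have steady rates and that the ratio of excitation to decay is the Boltzmann factor. For a finite $I$, it asks only that the correlations measured during $I$ be those of some thermal bath. For $\temp=0$ the second condition is replaced by the requirement that $\mu_{AB}$ be supported in $\omega\geq0$. If Eq.~\eqref{db} is required only for $A=B=0$, we speak of \textit{monopole equilibrium}.

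The functions $F_{AB}(z)=\int e^{-i\omega z}d\mu_{AB}$ are holomorphic in the strip $-\beta<\im z<0$, and their boundary values on the real axis are the $W_{AB}$. For finite $\beta$, detailed balance is the KMS identity
\begin{align}
F_{AB}(-z-i\beta)=F_{BA}(z).
\label{kms}
\end{align}
We will often use the fact that a function holomorphic in a strip is determined by its distributional boundary values on any interval \cite{Hormander}. In particular, the correlations on $I$ determine $\mu_{AB}$. They also determine $\beta$, because $\mu_{00}$ is not concentrated at $\omega=0$.

Our main result is the following.

\begin{theorem}\label{main}
Let $\mathcal{O}$ be a nonempty open subset of the bundle of future-directed unit timelike vectors, let $\mathcal{U}\subset\mathcal{M}$ be the set of their base points, and let $\tau_0>0$. Suppose that, for each $u\in\mathcal{O}$, the observer $\gamma_u$ is in thermal equilibrium during $|\tau|<\tau_0$ at some temperature $\temp(u)>0$. Then on each connected component of $\mathcal{U}$ there is a constant $H>0$ such that
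\begin{align}
R_{\mu\nu\alpha\beta}=H^2(g_{\mu\alpha}g_{\nu\beta}-g_{\mu\beta}g_{\nu\alpha}),\qquad \temp(u)=\frac{H}{2\pi}.
\label{concl}
\end{align}
Moreover, $\meff^2=m^2+12\xi H^2$ is positive and the correlations are those of the Bunch-Davies state: $F_{i0}=F_{0i}=0$, $F_{ij}=\delta_{ij}HF_{00}'/\sinh(Hz)$, and
\begin{align}
F_{00}(z)=\frac{H^2}{16\pi^2}\Gamma(\nu_+)\Gamma(\nu_-)\,{}_2F_1\!\left(\nu_+,\nu_-;2;\cosh^2\frac{Hz}{2}\right),\qquad \nu_\pm=\frac32\pm\sqrt{\frac94-\frac{\meff^2}{H^2}}.
\label{bd}
\end{align}
\end{theorem}

No continuity of $\temp(u)$ is assumed. If Einstein's equations hold, Eq.~\eqref{concl} says that the total source is the $\Lambda$-fluid with $\Lambda=3H^2$. The conclusion of Ref.~\cite{RF} is thus recovered without postulating $q^\mu=0$. In addition, the Weyl tensor vanishes, $\Lambda$ is positive, and the temperature fixes the energy $E_\Lambda=\rho_\Lambda\mathcal{V}$ that Ref.~\cite{RF} attributes to a spatial volume $\mathcal{V}$:
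\begin{align}
E_\Lambda=\frac{3\pi}{2}\,\temp^2\,\mathcal{V}.
\end{align}

It is enough to prove the theorem near a given $u_0\in\mathcal{O}$. After decreasing $\tau_0$, we may assume that, for $u$ near $u_0$, the segments $\gamma_u$ lie in $\mathcal{U}$ and in one neighborhood where Eq.~\eqref{had} holds.

\subsection{Heat flux in a steady state}

Let $R_{uu}$, $R_{iu}$ and $R_{ij}$ be the components of the Ricci tensor in the observer's frame, and let
\begin{align}
K_{ij}=R_{\mu\alpha\nu\beta}\,e_i^\mu u^\alpha e_j^\nu u^\beta
\end{align}
be the tidal matrix, so that Jacobi fields obey $\ddot J=-KJ$. For small real $z\neq0$ one has (Appendix~\ref{app:short})
\begin{align}
W_{00}&=-\frac{1}{4\pi^2z^2}+O(\ln|z|),
\label{w00}\\
W_{i0}&=-\frac{R_{iu}}{24\pi^2z}+O(\ln|z|),\qquad W_{0i}=\frac{R_{iu}}{24\pi^2z}+O(\ln|z|),
\label{wi0}\\
W_{ij}&=\frac{\delta_{ij}}{2\pi^2z^4}+\frac{2K_{ij}+R_{ij}+(R_{uu}+6v_0)\delta_{ij}}{24\pi^2z^2}+O(1/|z|),
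\label{wij}
\end{align}
with the coefficients evaluated at $\gamma_u(\tau)$. When Einstein's equations hold, the heat flux is $q_i=-R_{iu}/8\pi$. It is therefore, up to a constant, the residue of the pole in Eq.~\eqref{wi0}.

Our first step needs only steady correlations. The idea of testing steadiness against the short-distance singularity also underlies Ref.~\cite{BKU}.

\begin{lemma}\label{steady}
Suppose that $W_{AB}$ depends only on $\tau-\tau'$ for every $u\in\mathcal{O}$. Then the Ricci tensor is parallel in $\mathcal{U}$, and $K_{ij}$ is constant along each of these segments that lies in $\mathcal{U}$.
\end{lemma}

\textit{Proof.} By Eq.~\eqref{wi0}, $R_{iu}$ is constant along each segment. At a point of $\mathcal{U}$, the covector $Q_\nu(v)=v^\alpha v^\beta\nabla_\alpha R_{\beta\nu}$ is therefore parallel to $v_\nu$ for all $v$ in an open cone. The polynomial identity $Q_\nu v_\rho=Q_\rho v_\nu$ then holds for all $v$, and it implies $Q_\nu=(\lambda_\alpha v^\alpha)v_\nu$ for some covector $\lambda_\alpha$. Hence $\nabla_\alpha R_{\beta\nu}-\lambda_\alpha g_{\beta\nu}$ is antisymmetric in its first two indices. It is also symmetric in its last two, so it vanishes. The contracted Bianchi identity now reads $\lambda_\nu=2\lambda_\nu$, which gives $\nabla_\alpha R_{\beta\nu}=0$. In particular, $v_0$ is locally constant. The coefficient of $z^{-2}$ in Eq.~\eqref{wij} is constant along each segment, and so is every term in it other than $K_{ij}$. Thus $K_{ij}$ is constant. \hfill$\square$

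\subsection{Changing the observer}

We will take limits of the KMS identity and differentiate it with respect to the observer. The two lemmas below justify this. They hold equally for monopole equilibrium, and they are proved in Appendices~\ref{app:limit} and \ref{app:smooth}.

\begin{lemma}\label{limit}
Let $W^{(n)}_{AB}$ be distributions on $I\times I$ that satisfy Eq.~\eqref{db} with $\beta_n\in(0,\infty]$. Suppose that they have the form \eqref{form}, with coefficients that converge locally uniformly together with all their derivatives, and that the $00$ component of the limit has the leading term \eqref{w00}. Then $\beta_n$ converges to some $\beta\in(0,\infty]$, and the limit satisfies Eq.~\eqref{db} with this $\beta$. The measures converge as tempered distributions, and
\begin{align}
\mu^{(n)}_{AA}([\omega-1,\omega+1])\leq C(1+|\omega|)^8
\label{growth}
\end{align}
with $C$ independent of $n$.
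\end{lemma}

\begin{lemma}\label{smooth}
Let $u$ range over an open set of four-velocities at a fixed point $x$, with a triad that depends smoothly on $u$. Suppose that each $\gamma_u$ is in equilibrium during $|\tau|<\tau_0$, with $\beta(u)<\infty$. Then $\beta(u)$ is smooth, and $F_{AB}(u;z)$ is smooth in $(u,z)$ for $-\beta(u)<\im z<0$. On the real interval $|z|<\tau_0$, the boundary value of any $u$-derivative of $F_{AB}$ is the same derivative of its boundary value.
\end{lemma}

\section{The de Sitter case}\label{sec:ds}

We prove Theorem~\ref{main} in the next three subsections, and then give its global version.

\subsection{Tidal forces and temperature}

Fix the base point $x$ of $u_0$, and let $u$ vary over a small ball of four-velocities at $x$. We write $\partial_k$ for the derivative with respect to $u$ in the direction $e_k$. This variation displaces the point $\gamma_u(\tau)$ by the Jacobi field $A_{jk}(\tau)e_j$, where $A(0)=0$ and $\dot A(0)=1$. By Lemma~\ref{steady},
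\begin{align}
A(z)=\frac{\sin(\sqrt K\,z)}{\sqrt K},
\end{align}
which is an entire function of $z$.

\begin{lemma}\label{period}
The function $\beta(u)$ is constant on this ball, and $A(z+i\beta)=A(z)$. Consequently, every eigenvalue of $K$ has the form
\begin{align}
-\left(\frac{2\pi n}{\beta}\right)^2,\qquad n=1,2,\dots.
\label{quant}
\end{align}
\end{lemma}

\textit{Proof.} Let $X$ be a vector at $x$ that does not depend on $u$, and write $X=X^0u+X^ie_i$. The correlations $\vev{\Phi_B(\tau)\nabla_X\phi(x)}$ and $\vev{\nabla_X\phi(x)\Phi_B(\tau)}$ are the boundary values at $z=\tau$ of
\begin{align}
f_B(z)=X^iF_{Bi}(z)-X^0F_{B0}'(z),\qquad \tilde f_B(z)=X^iF_{iB}(-z)+X^0F_{0B}'(-z).
\label{fB}
\end{align}
These functions are holomorphic for $-\beta<\im z<0$ and $0<\im z<\beta$, respectively. Equation~\eqref{kms} gives
\begin{align}
\tilde f_B(u;z+i\beta(u))=f_B(u;z).
\label{fkms}
\end{align}

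For $B=0$, both correlations depend on $u$ only through the point $\gamma_u(\tau)$. Hence
\begin{align}
\partial_kf_0=A_{jk}(z)f_j,\qquad \partial_k\tilde f_0=A_{jk}(z)\tilde f_j
\label{vary}
\end{align}
for small real $z\neq0$. By Lemma~\ref{smooth}, these identities hold throughout the respective strips. We now apply $\partial_k$ to Eq.~\eqref{fkms} with $B=0$. Using Eq.~\eqref{vary}, and then Eq.~\eqref{fkms} again, we obtain
\begin{align}
\left[A_{jk}(z+i\beta)-A_{jk}(z)\right]f_j(z)+i(\partial_k\beta)f_0'(z)=0.
\label{key}
\end{align}

Take boundary values at small real $z\neq0$, and let $X$ run over the four vectors $u,e_1,e_2,e_3$ of the observer at which the derivative is taken. By Eqs.~\eqref{form} and \eqref{w00}--\eqref{wij}, the four rows $(f_0',f_1,f_2,f_3)$ form the matrix
\begin{align}
\frac{1}{2\pi^2z^4}\left[\operatorname{diag}(3,1,1,1)+o(1)\right],
\end{align}
which is invertible. Equation~\eqref{key} therefore gives $\partial_k\beta=0$ and $A(z+i\beta)=A(z)$ for small real $z$, and hence for all $z$. Finally, $K$ is real and symmetric, and $\sin(\sqrt\kappa\,z)/\sqrt\kappa$ has the period $i\beta$ only when $\kappa$ has the form \eqref{quant}. The value $\kappa=0$ is excluded because the function is then $z$. \hfill$\square$

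\subsection{The curvature}\label{sec:curv}

The eigenvalues of $K$ are continuous in $u$ and lie in the discrete set \eqref{quant}, so they do not depend on $u$. The step from here to constant curvature is the argument for the Lorentzian Osserman theorem \cite{BBG}, which we recall.

For a null vector $k$, choose orthonormal spacelike vectors $m_1,m_2$ orthogonal to $k$, and define the symmetric $2\times2$ matrix
\begin{align}
\mathcal{K}_{ab}=R_{\mu\alpha\nu\beta}\,m_a^\mu k^\alpha m_b^\nu k^\beta.
\label{screen}
\end{align}
If $\mathcal{K}=0$ for every null $k$ at a point, the curvature there has the constant-curvature form. Indeed, $\tr\mathcal{K}=R_{\mu\nu}k^\mu k^\nu$, so the Ricci tensor is proportional to the metric. The trace-free part of $\mathcal{K}$ vanishes exactly when $k$ is a principal null direction of the Weyl tensor, and a nonzero Weyl tensor has at most four of them.

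Now put $Q_{\mu\nu}(v)=R_{\mu\alpha\nu\beta}v^\alpha v^\beta$. Since $\tr K^2$ does not depend on $u$, the identity $Q_{\mu\nu}Q^{\mu\nu}=\mathrm{const}\times g(v,v)^2$ holds on an open cone at $x$. Being polynomial, it holds for all $v$. For $v=k$ null we have $Q_{\mu\nu}k^\nu=0$, so the identity reads $\tr\mathcal{K}^2=0$. Thus $\mathcal{K}=0$.

This applies at every point of $\mathcal{U}$. The curvature is therefore constant on each component, by Schur's lemma. It is positive because the eigenvalues \eqref{quant} are negative. We have proved the first relation in Eq.~\eqref{concl}, together with
\begin{align}
K_{ij}=-H^2\delta_{ij},\qquad \beta=\frac{2\pi n}{H}\quad\text{for some integer }n\geq1.
\label{betan}
\end{align}

\subsection{The temperature and the state}

The Jacobi fields $e^{\pm H\tau}e_k$ come from variations of $\gamma_u$ through observers of the family. Along such a variation, $W_{00}$ remains a function of $z=\tau-\tau'$. So does its first variation, which is
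\begin{align}
e^{\pm H\tau}\left[F_{k0}(z)+e^{\mp Hz}F_{0k}(z)\right].
\end{align}
The bracket must vanish for both signs, and so $F_{k0}=F_{0k}=0$. It follows that $F\equiv F_{00}$ does not depend on $u$ at fixed $x$. Equation~\eqref{vary} with $X=e_i$ then gives $F_{ij}=\delta_{ij}HF'/\sinh(Hz)$.

On an open set of points $y=\gamma_u(\tau)$, the function $W(y,x)$ now depends only on $\tau$. Equation~\eqref{kg} becomes
\begin{align}
F''+3H\coth(Hz)F'+\meff^2F=0,
\label{ode}
\end{align}
and this extends to the strip $-\beta<\im z<0$. By Eq.~\eqref{betan}, the strip contains the regular singular point $z=-i\pi/H$, where the exponents are $0$ and $-2$. Since $F$ is holomorphic there, it is a multiple of the hypergeometric function in Eq.~\eqref{bd}. In particular, $F(-z-2\pi i/H)=F(z)$ for $-2\pi/H<\im z<0$.

Consider
\begin{align}
p(y)=F(-iy)=\int e^{-\omega y}d\mu_{00}(\omega),\qquad 0<y<\beta.
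\end{align}
The measure $\mu_{00}$ has infinite mass, because $W_{00}$ is unbounded. Hence $p\to\infty$ as $y\to0$, and by the symmetry just found $p\to\infty$ as $y\to2\pi/H$. This is possible only if $n=1$, so $\temp=H/2\pi$.

At $y=\pi/H$, Eq.~\eqref{ode} reads $4p''=\meff^2\,p$. Both $p$ and $p''$ are positive, so $\meff^2>0$. Finally, Eq.~\eqref{w00} fixes the normalization to be that of Eq.~\eqref{bd}. This completes the proof of Theorem~\ref{main}. \hfill$\square$

\subsection{Complete spacetimes}

\begin{corollary}\label{global}
Let $\mathcal{M}$ be geodesically complete. Every freely falling observer is in thermal equilibrium for all time, at some positive temperature, if and only if $\mathcal{M}$ is de Sitter spacetime, $\meff^2>0$, and $W$ is the Bunch-Davies two-point function $W_{\mathrm{BD}}$.
\end{corollary}

\textit{Proof.} The ``if'' part is the Gibbons-Hawking effect \cite{FHN,GH}, since the boost that translates a geodesic also transports its triad in parallel. For the converse, Theorem~\ref{main} gives constant positive curvature, so the universal cover of $\mathcal{M}$ is de Sitter spacetime (Chap.~8 of Ref.~\cite{ONeill}). Lift $W$ to the cover and put $Z=W-W_{\mathrm{BD}}$. By the theorem, $Z$ vanishes on every timelike geodesic. The restriction to a geodesic depends smoothly on the geodesic, so $Z$ vanishes on the open set of timelike separated pairs.

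We extend this by an argument of Reeh-Schlieder type, as in Ref.~\cite{BB}. For a test function $\psi$, the function $y\mapsto W(\psi,y)$ is a smooth solution of Eq.~\eqref{kg}. The Cauchy-Schwarz inequality and the Riesz representation theorem give
\begin{align}
W(\psi,\gamma(\tau))=\int c(\omega)e^{i\omega\tau}d\mu_{00}(\omega),\qquad c\in L^2(\mu_{00}),
\end{align}
along any timelike geodesic $\gamma$. This is the boundary value of a function holomorphic for $0<\im\tau<\beta/2$, and the same holds for $W_{\mathrm{BD}}$. Suppose that $x$ and $y$ have a common point in their chronological futures, and let $\psi$ be supported near $x$. Along the geodesic from $y$ through that point, $Z(\psi,\gamma(\tau))$ vanishes for large $\tau$, and hence for all $\tau$. Thus $Z$ vanishes near $(x,y)$. The same is true if $x$ and $y$ have a common past.

One of these two cases occurs unless $y=-x$ in the embedding space. To see this, it is enough to find a null vector $N$ with $N\cdot x>0$ and $N\cdot y>0$, because distant points in the direction $N$ are then timelike separated from both. If there were none, we would have $(N\cdot x)(N\cdot y)\leq0$ for all null $N$. Then $N\cdot y$ would vanish wherever $N\cdot x$ changes sign. Those vectors span $x^\perp$, which forces $y=-x$.

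It follows that $Z(\psi,\cdot)$ is a solution with compact support, so $Z=0$. Finally, the lift of $W$ is invariant under deck transformations of its first argument alone. The singularities of $W_{\mathrm{BD}}(x,\cdot)$ lie on the light cone of $x$ and determine $x$, so the covering is trivial. \hfill$\square$

\section{The cosmological constant case}\label{sec:cc}

We now use only the standard Unruh-DeWitt detector, which couples to $\phi$ and not to its gradient. We also allow zero temperature. In exchange, we need observers of all velocities.

\begin{theorem}\label{mono}
Suppose that every timelike geodesic segment in a connected open set $\mathcal{U}$ is in monopole equilibrium at some temperature $\temp\geq0$. Then the following statements hold in $\mathcal{U}$.
\begin{enumerate}
\item[(a)] For every null vector $k$, the matrix \eqref{screen} satisfies
\begin{align}
R_{\mu\nu}k^\mu k^\nu\geq0,\qquad \tr\mathcal{K}^2\leq\frac52\left(R_{\mu\nu}k^\mu k^\nu\right)^2.
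\label{nec}
\end{align}
\item[(b)] If $R_{\mu\nu}=\Lambda g_{\mu\nu}$, the curvature is constant.
\item[(c)] If, in addition, all the temperatures are positive, then $\Lambda>0$, so that $\mathcal{U}$ is locally de Sitter.
\end{enumerate}
\end{theorem}

\textit{Proof.} We let the observer approach the speed of light. This is the Penrose limit, in which the two-point function reduces to the van Vleck determinant \cite{Penrose,HS}.

Let $v_n\to k$ be future timelike vectors at $x$, with $g(v_n,v_n)=-\epsilon_n^2$. On the geodesic $\exp_x(sv_n)$, with $|s|<s_0$ small, the proper time is $\epsilon_ns$. The correlation $\epsilon_n^2W_{00}$, regarded as a function of $s$ and $s'$, satisfies Eq.~\eqref{db} with the inverse temperature $\beta_n/\epsilon_n$. By Eq.~\eqref{had} it converges to
\begin{align}
-\frac{U(s,s')}{4\pi^2(s-s'-i0)^2},
\label{null}
\end{align}
where $U$ is evaluated on the null geodesic $\exp_x(sk)$. The other terms are of order $\epsilon_n^2\ln\epsilon_n$. Lemma~\ref{limit} shows that $\beta_n/\epsilon_n\to b\in(0,\infty]$. It also shows that Eq.~\eqref{null} is the boundary value of a function $F(z)$ of $z=s-s'$ alone, which is holomorphic for $-b<\im z<0$ and obeys Eq.~\eqref{kms} if $b$ is finite.

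Along a null geodesic, $U^2=(s-s')^2/\det\mathcal{A}(s,s')$. Here $\mathcal{A}$ is the $2\times2$ solution of $\partial_s^2\mathcal{A}=-\mathcal{K}(s)\mathcal{A}$, in a parallel frame, with $\mathcal{A}=0$ and $\partial_s\mathcal{A}=1$ at $s=s'$ \cite{HS}. Hence $\det\mathcal{A}=D(s-s')$ for some function $D$. In terms of the solutions $\mathcal{C}$ and $\mathcal{S}$ with initial data $(1,0)$ and $(0,1)$ at $s=0$,
\begin{align}
\mathcal{A}(s,s')=\mathcal{S}(s)\mathcal{C}(s')^{\mathsf T}-\mathcal{C}(s)\mathcal{S}(s')^{\mathsf T}.
\end{align}
This shows that $D$ is even. It also shows that $D(s-s')$ is a finite sum of products of a function of $s$ and a function of $s'$, which is Levi-Civita's functional equation. Differentiating in $s'$ at $s'=0$, we see that the derivatives of $D$ span a finite-dimensional space. So $D$ solves a linear differential equation with constant coefficients, and
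\begin{align}
D(z)=\sum_jP_j(z)e^{\lambda_jz}
\end{align}
is a finite sum with polynomials $P_j$ and distinct exponents $\lambda_j$. For small real $z\neq0$ the boundary value of $F$ is smooth, and Eq.~\eqref{null} gives
\begin{align}
\left[4\pi^2F(z)\right]^2z^2D(z)=1.
\label{FD}
\end{align}
This identity extends to the whole strip.

If $b$ were finite, Eqs.~\eqref{kms} and \eqref{FD} would give the even function $z^2D(z)$ the period $ib$. Each term $z^2P_j(z)e^{\lambda_jz}$ would then have this period, which is impossible unless $P_j=0$. Therefore
\begin{align}
\beta_n/\epsilon_n\to\infty.
\label{cold}
\end{align}
Equation~\eqref{FD} now holds in the entire lower half-plane, so $D$ has no zeros there. Being even, it has only real zeros. Since $D$ is of exponential type, Hadamard's factorization theorem gives $D(z)=z^2\prod_l(1-z^2/s_l^2)$, with real $s_l$ and a possibly empty product.

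On the other hand, the Jacobi equation gives
\begin{align}
\mathcal{A}(s'+z,s')=z-\frac{\mathcal{K}}{6}z^3-\frac{\mathcal{K}'}{12}z^4+\left(\frac{\mathcal{K}^2}{120}-\frac{\mathcal{K}''}{40}\right)z^5+O(z^6),
\end{align}
with the coefficients evaluated at $s'$. The determinant does not depend on $s'$, so $\tr\mathcal{K}$ is constant, and
\begin{align}
\ln\frac{D(z)}{z^2}=-\frac{\tr\mathcal{K}}{6}z^2-\frac{\tr\mathcal{K}^2}{180}z^4+O(z^5).
\end{align}
Comparison with the product yields
\begin{align}
\tr\mathcal{K}=6\sum_ls_l^{-2},\qquad \tr\mathcal{K}^2=90\sum_ls_l^{-4},
\end{align}
which implies (a). If $R_{\mu\nu}=\Lambda g_{\mu\nu}$, then Eq.~\eqref{nec} gives $\mathcal{K}=0$ for all $k$, and (b) follows as in Sec.~\ref{sec:curv}.

To prove (c), suppose that $\Lambda=-3a^2\leq0$, and put $S(z)=\sin(az)/a$, with $S(z)=z$ if $a=0$. Let $u$ range over the whole hyperboloid of four-velocities at $x$, with gradient $\bar\nabla$ and Laplacian $\bar\Delta$. In the future of $x$, Eq.~\eqref{kg} for $F(u;z)=F_{00}$ reads
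\begin{align}
\bar\Delta F=S^2\left[F''+(m^2+\xi R)F\right]+3SS'F'.
\label{polar}
\end{align}
By Lemma~\ref{smooth}, this holds in the strip. Apply $\bar\Delta$ to $F(u;\zeta)=F(u;-\zeta-i\beta(u))$ at fixed $\zeta$, and then put $z=-\zeta-i\beta$. Using Eq.~\eqref{polar} on the left, we find
\begin{align}
S(\zeta)^2\left[F''+(m^2+\xi R)F\right]-3S(\zeta)S'(\zeta)F'=\bar\Delta F-2i\bar\nabla\beta\cdot\bar\nabla F'-i(\bar\Delta\beta)F'-|\bar\nabla\beta|^2F'',
\end{align}
where $F$ and its derivatives are now evaluated at $z$. For real $z\to0$, $F''$ grows like $z^{-4}$, and all the terms without $F''$ are $O(z^{-3})$. Hence $|\bar\nabla\beta|^2=-S(-i\beta)^2$, that is,
\begin{align}
|\bar\nabla\beta|=\frac{\sinh(a\beta)}{a}\geq\beta.
\label{eik}
\end{align}
Let $r$ be the rapidity of $u$ relative to a fixed observer. Any sequence with $r\to\infty$ has a subsequence along which $u/\cosh r$ tends to a null vector. Equation~\eqref{cold} therefore shows that $\beta\cosh r\to\infty$ as $r\to\infty$, so this function has a minimum. At the minimum, $|\bar\nabla\beta|=\beta\tanh r<\beta$, which contradicts Eq.~\eqref{eik}. \hfill$\square$

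\section{Worked examples}\label{sec:ex}

\subsection{Schwarzschild-de Sitter and Nariai spacetimes}

Both spacetimes are filled with the $\Lambda$-fluid, so $q^\mu=0$ for all their observers. Their Weyl tensors, however, vanish nowhere. By Theorem~\ref{main}, no Hadamard state on any globally hyperbolic part of them is in equilibrium at positive temperatures for an open family of freely falling observers. By Theorem~\ref{mono}, no such state is even in monopole equilibrium for all the freely falling observers of a region. These conclusions do not depend on how one compares the temperatures of the two horizons.

The obstruction can be read off from the tidal matrix. For radial fall in Schwarzschild-de Sitter spacetime with mass $M\neq0$, its eigenvalues are $-2M/r^3-\Lambda/3$ and, twice, $M/r^3-\Lambda/3$, where $r$ is now the areal radius. They change during the fall, so by Eq.~\eqref{wij} the correlations are not even steady. In the Nariai spacetime, an observer at rest on the sphere has the constant eigenvalues $(-\Lambda,0,0)$, and the zeros are incompatible with Eq.~\eqref{quant}. Equal surface gravities thus do not suffice for equilibrium in free fall. The same conclusion applies to the static spacetimes with many horizons at one temperature recently constructed by Ozuch \cite{Ozuch}.

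\subsection{Einstein static universe}

This example shows the role of the hypotheses. Take the massless, conformally coupled field on $\mathbb{R}\times S^3$ with unit radius.

In a thermal state, every comoving observer is in equilibrium, and the temperature is arbitrary. So the open set in Theorem~\ref{main} cannot be replaced by a congruence of geodesics.

Now take the ground state. A geodesic of speed $v$ is an orbit of a Killing field $(\partial_t+v\partial_\varphi)/\sqrt{1-v^2}$, where $\partial_\varphi$ rotates $S^3$ in the plane of the motion. The flow of this field transports the triad in parallel. With respect to it, the modes have the frequencies
\begin{align}
\omega=\frac{n+1-vl}{\sqrt{1-v^2}}>0,\qquad |l|\leq n.
\end{align}
Every freely falling observer is therefore in equilibrium at $\temp=0$, although the curvature is not constant. Hence the temperature must be positive in Theorem~\ref{main}, and the Einstein condition cannot be dropped from Theorem~\ref{mono}(b). In this case $D(z)=\sin^2z$ for a null vector of unit energy, and its zeros are real, as required.

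\section{Conclusions}\label{sec:con}

The absence of heat flux for all observers singles out the $\Lambda$-fluid among all sources. We have shown that detailed balance for an open family of freely falling observers singles out de Sitter geometry among all geometries. It also fixes the sign of $\Lambda$, the temperature, and the correlations that the observers measure. In a geodesically complete spacetime where all freely falling observers are in equilibrium, it fixes the topology and the whole two-point function as well. The argument for the geometry is local: steady correlations make the tidal forces constant, and detailed balance makes the Jacobi fields periodic in imaginary time.

With monopole detectors alone, we have found that equilibrium of all freely falling observers implies the null energy condition. A spacetime filled with the $\Lambda$-fluid passes this test only if its Weyl tensor vanishes. We have not determined the temperature in this weaker setting, nor have we decided whether a spacetime that is not Einstein can pass the test at positive temperatures. These questions, and the extension to interacting fields, are left open.

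\appendix

\section{Short-distance expansions}\label{app:short}

Let the two points lie on the observer's geodesic, and denote derivatives along the triad at the first and second point by the indices $i$ and $j'$. Then $\sigma=-z^2/2$ and $\nabla^\mu\sigma=zu^\mu$, so $\sigma_i=\sigma_{j'}=0$. For real $z\neq0$, Eq.~\eqref{had} gives
\begin{align}
8\pi^2W_{i0}=\frac{U_i}{\sigma}+O(\ln|z|),\qquad
8\pi^2W_{ij}=-\frac{U\sigma_{ij'}}{\sigma^2}+\frac{U_{ij'}+V\sigma_{ij'}}{\sigma}+O(\ln|z|),
\end{align}
and $8\pi^2W_{0i}=U_{i'}/\sigma+O(\ln|z|)$. The standard expansion $U=1+\frac{1}{12}R_{\mu\nu}\nabla^\mu\sigma\nabla^\nu\sigma+\dots$, together with that of $\nabla_\mu\nabla_{\nu'}\sigma$ \cite{PPV}, yields
\begin{align}
U&=1+\frac{z^2}{12}R_{uu}+O(z^3),& U_i&=\frac z6R_{iu}+O(z^2),& U_{i'}&=-\frac z6R_{iu}+O(z^2),\\
U_{ij'}&=-\frac16R_{ij}+O(z),& \sigma_{ij'}&=-\delta_{ij}-\frac{z^2}{6}K_{ij}+O(z^3),& V&=v_0+O(z).
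\end{align}
Substitution gives Eqs.~\eqref{w00}--\eqref{wij}.

\section{Limits of thermal correlations}\label{app:limit}

Here we prove Lemma~\ref{limit}. Since $(z-i0)^{-4}$ is a multiple of $\partial_z^4\ln(z-i0)$, Eq.~\eqref{form} gives
\begin{align}
\int|\hat\psi|^2d\mu^{(n)}_{AA}=W^{(n)}_{AA}(\bar\psi,\psi)\leq C\|\psi\|_{C^4}^2
\end{align}
for test functions $\psi$ supported in a fixed compact subinterval of $I$, with $C$ independent of $n$. Taking $\psi$ to be a fixed narrow bump multiplied by $e^{-i\omega\tau}$, we obtain Eq.~\eqref{growth}. The other components obey $|\mu_{AB}|\leq(\mu_{AA}+\mu_{BB})/2$.

Every subsequence thus has a further subsequence along which the measures converge, both vaguely and as tempered distributions, and along which $\beta_n\to\beta\in[0,\infty]$. The limiting measures are positive semidefinite and represent the limiting correlations on $I\times I$. Detailed balance passes to the limit when tested on functions of compact support. If $\beta=\infty$, it shows that the limit is supported in $\omega\geq0$. If $\beta=0$, it would make $\mu_{00}$ even and the limiting $W_{00}$ symmetric, whereas $(z-i0)^{-2}$ has a nonzero antisymmetric part. So $\beta>0$. The measures and $\beta$ are determined by the limiting correlations, and hence the whole sequence converges.

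\section{Smooth dependence on the observer}\label{app:smooth}

Here we prove Lemma~\ref{smooth}. By Lemma~\ref{limit}, $\beta$ and $\mu_{AB}$ depend continuously on $u$, and Eq.~\eqref{growth} holds locally uniformly. Fix $u_0$ and $0<b<\beta(u_0)$. Let $\chi(u)$ be a smooth cutoff that equals $1$ near $u_0$ and is supported in a coordinate ball where $\beta>b$. We omit the indices $A$ and $B$.

Let $\eta$ be a function of class $C^{10}$ supported in $|t|<\tau_0/2$, and put $F^\eta(u;z)=\int\eta(t)F(u;z-t)dt$. We have $\hat\eta=O(|\omega|^{-10})$. By Eq.~\eqref{growth} and detailed balance, $F^\eta$ is therefore bounded and jointly continuous for $u\in\operatorname{supp}\chi$ and $-b\leq\im z\leq0$. For real $|z|\leq\tau_0$, it is smooth in $u$ with bounded derivatives, by Eq.~\eqref{form}. The Fourier transform
\begin{align}
c(\rho,z)=\int\chi(u)F^\eta(u;z)e^{-i\rho\cdot u}d^3u
\end{align}
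is thus holomorphic in $z$ and bounded by a constant $C$ on the strip. On $[-\tau_0,\tau_0]$ it is bounded by $C_N(1+|\rho|)^{-N}$, for every $N$. Let $\theta(z)$ be the harmonic measure of that interval in the strip. The two-constants theorem \cite{Ransford} gives
\begin{align}
|c(\rho,z)|\leq C^{1-\theta(z)}\left[C_N(1+|\rho|)^{-N}\right]^{\theta(z)}.
\end{align}
The function $\theta$ has a positive lower bound on compact subsets of the union of the open strip and the interval $(-\tau_0,\tau_0)$. On such sets, $c$ decays uniformly faster than any power of $|\rho|$. By Fourier inversion, $F^\eta$ is smooth in $u$ near $u_0$, and its $u$-derivatives are holomorphic in $z$ and continuous up to $(-\tau_0,\tau_0)$.

To remove $\eta$, let $\eta_1$ be $\max(t,0)^{11}/11!$ multiplied by a smooth cutoff that equals $1$ near $t=0$ and is supported in $|t|<\tau_0/2$. Then $\eta_1$ is of class $C^{10}$, and $\eta_2=\delta-\eta_1^{(12)}$ is smooth. Hence
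\begin{align}
F=\partial_z^{12}F^{\eta_1}+F^{\eta_2}.
\end{align}
Since $b<\beta(u_0)$ was arbitrary, this proves the statements about $F$ and its boundary values.

Finally, $y\mapsto F_{00}(u;-iy)=\int e^{-\omega y}d\mu_{00}$ has a positive second derivative and, by Eq.~\eqref{kms}, is symmetric about $y=\beta(u)/2$. This point is its only critical point and is nondegenerate. The implicit function theorem shows that $\beta(u)$ is smooth.

\begin{thebibliography}{99}
\bibitem{TE} R.~C. Tolman and P.~Ehrenfest, Phys. Rev. \textbf{36}, 1791 (1930).
\bibitem{Eckart} C.~Eckart, Phys. Rev. \textbf{58}, 919 (1940).
\bibitem{RF} M.~L. Rodrigues and J.~B. Formiga, Thermal equilibrium in general relativity and the special nature of the cosmological constant, arXiv:2609.32608.
\bibitem{MRF} M.~Miranda, M.~Rinaldi, and V.~Faraoni, Phys. Rev. D \textbf{110}, 104065 (2024).
\bibitem{EMM} G.~F.~R. Ellis, R.~Maartens, and M.~A.~H. MacCallum, \textit{Relativistic Cosmology} (Cambridge University Press, 2012).
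\bibitem{HHW} R.~Haag, N.~M. Hugenholtz, and M.~Winnink, Commun. Math. Phys. \textbf{5}, 215 (1967).
\bibitem{Unruh} W.~G. Unruh, Phys. Rev. D \textbf{14}, 870 (1976).
\bibitem{Takagi} S.~Takagi, Prog. Theor. Phys. Suppl. \textbf{88}, 1 (1986).
\bibitem{FHN} R.~Figari, R.~H{\o}egh-Krohn, and C.~R. Nappi, Commun. Math. Phys. \textbf{44}, 265 (1975).
\bibitem{GH} G.~W. Gibbons and S.~W. Hawking, Phys. Rev. D \textbf{15}, 2738 (1977).
\bibitem{BD} T.~S. Bunch and P.~C.~W. Davies, Proc. R. Soc. London A \textbf{360}, 117 (1978).
\bibitem{BB} H.~J. Borchers and D.~Buchholz, Global properties of vacuum states in de Sitter space, arXiv:gr-qc/9803036.
\bibitem{NPT} H.~Narnhofer, I.~Peter, and W.~Thirring, Int. J. Mod. Phys. B \textbf{10}, 1507 (1996).
\bibitem{BEM} J.~Bros, H.~Epstein, and U.~Moschella, Commun. Math. Phys. \textbf{196}, 535 (1998).
\bibitem{Strich} R.~Strich, Passive states for essential observers, arXiv:0801.3529.
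\bibitem{BKU} A.~Blommaert, J.~Kudler-Flam, and E.~Y. Urbach, Absolute entropy and the observer's no-boundary state, arXiv:2505.14771.
\bibitem{Sorce} J.~Sorce, Analyticity and the Unruh effect: a study of local modular flow, arXiv:2403.18937.
\bibitem{LS} J.~Louko and A.~Satz, Transition rate of the Unruh-DeWitt detector in curved spacetime, arXiv:0710.5671.
\bibitem{HK} Hari~K and D.~Kothawala, Effect of tidal curvature on dynamics of accelerated probes, arXiv:2106.14496.
\bibitem{KW} B.~S. Kay and R.~M. Wald, Phys. Rep. \textbf{207}, 49 (1991).
\bibitem{Rad} M.~J. Radzikowski, Commun. Math. Phys. \textbf{179}, 529 (1996).
\bibitem{DF} Y.~D\'ecanini and A.~Folacci, Phys. Rev. D \textbf{78}, 044025 (2008).
\bibitem{Fewster} C.~J. Fewster, Class. Quantum Grav. \textbf{17}, 1897 (2000).
\bibitem{Hormander} L.~H\"ormander, \textit{The Analysis of Linear Partial Differential Operators I} (Springer, 1983), Sec.~3.1.
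\bibitem{BBG} N.~Bla\v{z}i\'c, N.~Bokan, and P.~Gilkey, Bull. London Math. Soc. \textbf{29}, 227 (1997).
\bibitem{ONeill} B.~O'Neill, \textit{Semi-Riemannian Geometry} (Academic Press, 1983).
\bibitem{Penrose} R.~Penrose, Any space-time has a plane wave as a limit, in \textit{Differential Geometry and Relativity} (Reidel, 1976), p.~271.
\bibitem{HS} T.~J. Hollowood and G.~M. Shore, J. High Energy Phys. 12 (2008) 091.
\bibitem{Ozuch} T.~Ozuch, Positive Einstein metrics on infinitely many four-manifolds, arXiv:2610.08052.
\bibitem{PPV} E.~Poisson, A.~Pound, and I.~Vega, Living Rev. Relativity \textbf{14}, 7 (2011).
\bibitem{Ransford} T.~Ransford, \textit{Potential Theory in the Complex Plane} (Cambridge University Press, 1995), Sec.~4.3.
\end{thebibliography}

\end{document}
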